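\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb, enumerate}
\usepackage{tikz}
\usepackage[margin=2.1cm]{geometry}

\def\id{\operatorname{id}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\MM{\mathcal{M}}
\def\SS{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fold}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}


\title{Undecidable properties of higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which properties of a finite higher-rank graph can be recognised by an algorithm.
We use factorisation rules
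to write reversible circuits into a rank-$2$ graph, and we describe a quotient
construction that reduces the number of vertices to one. We deduce that simplicity of the
$C^*$-algebra of a one-vertex rank-$2$ graph is undecidable, and that no recursively
enumerable collection of moves generates Morita equivalence for finite higher-rank graphs,
even among graphs whose $C^*$-algebra is $\OO_2$. We also show that it is undecidable
whether a one-vertex rank-$2$ graph embeds in its fundamental group, and that every
finitely presented group occurs inside the fundamental group of one that does.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Kumjian and Pask \cite{KP} defined higher-rank graphs, or $k$-graphs, in order to carry
the theory of graph $C^*$-algebras into several dimensions. In rank one, the basic
questions about a finite graph can be answered by a finite computation. Simplicity of its
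$C^*$-algebra can be read off from the graph, and Eilers, Restorff, Ruiz and S{\o}rensen
\cite{ERRS} proved that Morita equivalence of unital graph algebras is decidable and is
generated by a short list of moves on graphs. The programme of finding such a list for
$k$-graphs was begun in \cite{EFGGGP}, where four moves were found. But in higher rank no
finite test was known even for simplicity. Simplicity is equivalent to cofinality together
with aperiodicity \cite{RS}. For $2$-graphs with one vertex, Davidson and Yang \cite{DY}
gave a test for each proposed period, but no bound on the periods that must be tried. A
further difficulty is that a $k$-graph, unlike a $1$-graph, need not embed in its
fundamental groupoid \cite{PQR}. Brownlowe, Kumjian, Pask and Sims \cite{BKPS} showed that
embeddability has strong consequences for the $C^*$-algebra, and gave a range of conditions
under which it holds. This article has two goals: to settle whether there is a complete
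list of moves for finite $k$-graphs, and to settle whether there is a finite test for
embeddability. For every $k \ge 2$ both answers are negative.

The construction that we use for both goals resembles one of Kumjian, Pask, Sims and Whittaker
\cite{KPSW}. To realise the compact surfaces by $2$-graphs, they took two commuting squares
with the same range and source and exchanged their red-blue sides. This leaves the skeleton
alone and performs a connected sum on the topological realisation. We permute the red-blue sides of many
squares inside a single $2$-graph, and we read the result in two ways: as a gate in a
reversible circuit, and as a set of relations in the fundamental group. We then pass to a
quotient, of the kind studied in \cite[Section~2]{KPSW}, which has only one vertex.

For the first goal we choose the gates so that the circuit runs a given reversible cellular
automaton. The resulting $2$-graph is aperiodic exactly when the automaton has infinite
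order, and Kari and Ollinger \cite{KO} proved that this is undecidable. The way we cut an
automaton into gates is due to Kari \cite{Kari} and to Arrighi, Nesme and Werner
\cite{ANW}, and the description of shift automorphisms by commuting squares goes back to
Nasu \cite{Nasu}. We can arrange that the $K$-theory vanishes, so that the $C^*$-algebra is
either $\OO_2$ or not simple. A complete list of moves would let us enumerate the automata
of infinite order, which is impossible. The moves excluded in this way are those that take
finite graphs to finite graphs, can be checked by an algorithm, and always preserve Morita
equivalence. We make no claim about moves that are valid only for graphs already known to
be aperiodic.

For the second goal we start from a group with unsolvable word problem. That embedding
problems can encode word problems is an old observation of T.~Evans \cite{TEvans}. The
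obstacle here is that in a $2$-graph with one vertex every blue edge composes with every
red edge, so most of the factorisation rules are relations that we did not ask for. Indeed
a single exchange of squares can already destroy embeddability (Example~\ref{ex:flip}). We
get around this with one gate whose unwanted relations all hold in an explicit overgroup,
in which distinct paths remain distinct. We do not know of earlier undecidability results
for aperiodicity, Morita equivalence or embeddability of finite $k$-graphs.

In Section~\ref{sec:circuits} we recall the exchange of squares, and associate a $2$-graph
to each reversible circuit. Proposition~\ref{prp:runs} identifies its tilings with the runs
of the circuit. In Section~\ref{sec:folding} we fold this $2$-graph onto one vertex, and
follow aperiodicity (Proposition~\ref{prp:fold aperiodic}) and embeddability
(Proposition~\ref{prp:fold embed}) through the construction.

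In Section~\ref{sec:moves} we prove that simplicity is undecidable
(Theorem~\ref{thm:simple}). We deduce that isomorphism and Morita equivalence are
undecidable, and that there is no complete list of moves (Corollary~\ref{cor:moves}). In
Section~\ref{sec:embed} we prove that embeddability is undecidable
(Theorem~\ref{thm:embed}), and we finish with an application to the Yang--Baxter equation.

\subsection*{Background and notation}
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d : \Lambda \to \N^k$
such that, whenever $d(\lambda) = m+n$, there are unique $\mu,\nu$ with
$\lambda = \mu\nu$, $d(\mu) = m$ and $d(\nu) = n$. We write $\Lambda^n = d^{-1}(n)$, call
the elements of $\Lambda^0$ vertices, and denote range and source by $r$ and $s$. We put
$v\Lambda^n = \{\lambda \in \Lambda^n : r(\lambda) = v\}$. The edges are the paths whose
degree is one of the $k$ generators of $\N^k$, and this generator is the colour of the
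edge. We call $\Lambda$ \emph{finite} if it has finitely many vertices and edges. A
\emph{one-vertex $k$-graph} will always be finite and have an edge of each colour; it is a
monoid.

When $k = 2$, edges of degree $(1,0)$ are blue and edges of degree $(0,1)$ are red. The
coloured graph of edges is the \emph{skeleton}, and the identities $ef = f'e'$ between
blue-red and red-blue paths are the \emph{factorisation rules}. Any bijection from the
blue-red paths to the red-blue paths of a $2$-coloured graph that preserves range and
source determines a $2$-graph, which is presented as a category by its skeleton and these
rules \cite[Section~4]{HRSW}. There is a similar presentation for every $k$, so a finite
$k$-graph is a finite piece of data.

A \emph{tiling} of a $2$-graph $\Lambda$ labels the points of $\Z^2$ by vertices, the
horizontal unit segments by blue edges and the vertical unit segments by red edges. The
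range of each edge must label the left or lower end of its segment and the source must
label the other end, and each unit square must satisfy
\[
(\text{bottom})(\text{right}) = (\text{left})(\text{top}) \quad\text{in } \Lambda .
\]
The translate of a tiling by $l \in \Z^2$ carries at $n$ the labels that the original
carries at $n + l$. Labellings of the quadrant $\N^2$ with the same properties are the
\emph{infinite paths} of $\Lambda$. They form the set $\Lambda^\infty$, on which
translation by $m \in \N^2$ gives the shift map $\sigma^m$. The definitions for general $k$
are analogous \cite{KP}. A $k$-graph is \emph{aperiodic} if for each vertex $v$ and all
distinct $m,n \in \N^k$ there is an infinite path $x$ with range $v$ such that
$\sigma^m(x) \ne \sigma^n(x)$.

We need the following facts about $C^*(\Lambda)$. Suppose that $\Lambda$ is finite, that
every $v\Lambda^n$ is nonempty, and that there is a path from each vertex to each other
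vertex.
\begin{itemize}
\item[(C1)] $C^*(\Lambda)$ is simple if and only if $\Lambda$ is aperiodic
    \cite[Theorem~3.1]{RS}.
\item[(C2)] $C^*(\Lambda)$ is unital, separable and nuclear and satisfies the UCT
    \cite[Theorem~5.5]{KP}. If $\Lambda$ is aperiodic and each vertex carries two loops of
    the same colour, then $C^*(\Lambda)$ is purely infinite \cite[Proposition~8.8]{Sims}.
\item[(C3)] If $k = 2$ and $M_1, M_2$ are the adjacency matrices of the two colours, then
    $K_*(C^*(\Lambda))$ is the direct sum of the homology groups of the Koszul complex of
    $1 - M_1^t$ and $1 - M_2^t$ \cite[Proposition~3.16]{Evans}. In particular it vanishes
    if $1 - M_1$ is invertible over $\Z$.
\end{itemize}
For two such graphs, $C^*(\Lambda \times \Gamma) \cong C^*(\Lambda) \otimes C^*(\Gamma)$
\cite[Corollary~3.5]{KP}.

The \emph{fundamental groupoid} $\Pi(\Lambda)$ has the same vertices as $\Lambda$, and
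there is a functor $\lambda \mapsto [\lambda]$ from $\Lambda$ to $\Pi(\Lambda)$ through
which every functor from $\Lambda$ to a groupoid factors uniquely \cite{PQR}. We use the
same symbol for a functor and its extension to $\Pi(\Lambda)$; for example, we have
$d : \Pi(\Lambda) \to \Z^k$. The isotropy groups of $\Pi(\Lambda)$ are the fundamental
groups of the topological realisation $X_\Lambda$ \cite{KKQS}. We call $\Lambda$
\emph{embeddable} if $\lambda \mapsto [\lambda]$ is injective. A one-vertex $k$-graph is
embeddable if and only if it is a submonoid of some group, and in the one-vertex case we
write $\pi_1(\Lambda)$ for $\Pi(\Lambda)$.

A set of finite objects is \emph{recursively enumerable} if some algorithm lists its
members. It is decidable if and only if both it and its complement are recursively
enumerable.

\section{Switches and circuits}\label{sec:circuits}

In this section we recall the operation on factorisation rules that lies behind the
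connected sum of $2$-graphs. We then build $2$-graphs whose tilings record the runs of
a reversible circuit.

\subsection{Switches}

Let $e_1f_1 = f_1'e_1'$ and $e_2f_2 = f_2'e_2'$ be distinct factorisation rules of a
$2$-graph $\Lambda$, and suppose that the two squares have the same range and the same
source. Replacing these rules by
\[
e_1f_1 = f_2'e_2' \qquad\text{and}\qquad e_2f_2 = f_1'e_1'
\]
gives a new $2$-graph with the same skeleton. We call this a \emph{switch}. It removes two
open squares from $X_\Lambda$ and glues in two others. In \cite[Section~4.2]{KPSW} the two
squares lie in different surfaces, which have been joined at two vertices, and the switch
produces their connected sum. We allow both squares to lie in the same $2$-graph. Since
transpositions generate the symmetric group, any two finite $2$-graphs with the same
skeleton differ by a sequence of switches.

By (C3), a switch does not change $K$-theory. Its effect on the fundamental group can be
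drastic.

\begin{ex}\label{ex:flip}
Fix $q \ge 3$. Take one vertex, blue edges $e_x$ and red edges $f_x$ for $1 \le x \le q$,
and the rules $e_xf_y = f_xe_y$. Switch the squares indexed by two distinct pairs $(x,y)$
and $(x',y')$, and call the result $\Lambda$. For every other pair $(a,b)$ we have
$[f_a]^{-1}[e_a] = [e_b][f_b]^{-1}$. The complete bipartite graph $K_{q,q}$ stays connected
when two edges are removed, so all of these elements are equal to a single element $\tau$.
Thus $[e_a] = [f_a]\tau = \tau[f_a]$ for all $a$, and $\tau$ is central. The two new rules
both reduce to $[f_xf_y] = [f_{x'}f_{y'}]$. So the switch imposes a relation of our choice
on $\pi_1(\Lambda)$, but this relation identifies two red paths, and $\Lambda$ is not
embeddable.
\end{ex}

\subsection{Circuits}

\begin{dfn}\label{dfn:circuit}
A \emph{circuit} $\theta$ consists of an even integer $N \ge 2$, nonempty finite sets $Y_0$
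and $Y_1$ with $|Y_0|\,|Y_1| \ge 2$, and a permutation $\theta_t$ of $Y_t \times Y_{t+1}$
for each $t \in \Z/N$. Subscripts on $Y$ are always read modulo $2$. We call the $\theta_t$
the \emph{gates}. For $t \in \Z$, let $L_t$ be the bijection of $\prod_{p \in \Z} Y_p$ that
applies $\theta_t$ to the pair of coordinates $(p,p+1)$ for every $p \equiv t \pmod 2$. The
\emph{evolution} of $\theta$ is
\[
\Phi_\theta = L_{N-1} \circ \dots \circ L_1 \circ L_0 .
\]
\end{dfn}

We associate a $2$-graph $\Lambda_\theta$ to a circuit $\theta$. Its vertex set is $\Z/N$.
For each $t \in \Z/N$ and $y \in Y_t$ it has a blue edge $e^t_y$ with range $t$ and source
$t-1$, and a red edge $f^t_y$ with range $t$ and source $t+1$. We call $y$ the
\emph{letter} of these edges. The blue-red paths with range $t$ and the red-blue paths with
range $t$ all have source $t$, and both sets are indexed by $Y_t \times Y_{t+1}$. The
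factorisation rules are
\begin{equation}\label{eq:rules}
e^t_x f^{t-1}_y = f^t_{x'} e^{t+1}_{y'} \qquad\text{where } (x',y') = \theta_t(x,y).
\end{equation}
\[
\begin{tikzpicture}[scale=2.1, >=stealth]
    \node (a) at (0,0) {$t$};
    \node (b) at (1,0) {$t-1$};
    \node (c) at (0,1) {$t+1$};
    \node (d) at (1,1) {$t$};
    \draw[->, blue] (b)--(a) node[midway, below, black] {$e^t_x$};
    \draw[->, red, dashed] (d)--(b) node[midway, right, black] {$f^{t-1}_y$};
    \draw[->, red, dashed] (c)--(a) node[midway, left, black] {$f^t_{x'}$};
    \draw[->, blue] (d)--(c) node[midway, above, black] {$e^{t+1}_{y'}$};
\end{tikzpicture}
\]
Composing a gate with a transposition is exactly a switch. So the $\Lambda_\theta$ are the
$2$-graphs that can be reached by switches from those in which every gate is the identity.

For $n \in \Z^2$ put $\delta(n) = n_2 - n_1$. Then
\begin{equation}\label{eq:source}
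s(\lambda) = r(\lambda) + \delta(d(\lambda))
\end{equation}
for all $\lambda \in \Lambda_\theta$, and hence for all $\lambda \in \Pi(\Lambda_\theta)$.

\begin{prop}\label{prp:runs}
Let $\theta$ be a circuit. The tilings of $\Lambda_\theta$ that have the vertex $0$ at the
origin are in bijection with $\prod_{p \in \Z} Y_p$, and the bijection carries translation
by $(-N/2, N/2)$ to $\Phi_\theta$.
\end{prop}

\begin{proof}
In such a tiling the point $(i,j)$ carries the vertex $j - i$. Give the horizontal segment
with left end $(i,j)$ the coordinates $(p,t) = (i+j,\, j-i)$, and give the vertical segment
with lower end $(i,j)$ the coordinates $(p,t) = (i+j,\, j-i+1)$. Each $(p,t) \in \Z^2$
occurs exactly once, and the segment is horizontal if and only if $p \equiv t \pmod 2$. A
labelling of the segments that is compatible with the vertices amounts to a choice of a
letter $c(p,t) \in Y_p$ for each $(p,t)$.

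Consider the unit square with lower left corner $(i,j)$, and put $p = i+j$ and $t = j-i$.
Its bottom and right sides have coordinates $(p,t)$ and $(p+1,t)$, and its left and top
sides have coordinates $(p,t+1)$ and $(p+1,t+1)$. By~\eqref{eq:rules}, the square commutes
if and only if
\[
\theta_t\big(c(p,t), c(p+1,t)\big) = \big(c(p,t+1), c(p+1,t+1)\big).
\]
So the labelling is a tiling if and only if $c(\cdot, t+1) = L_t(c(\cdot,t))$ for all $t$.
The $L_t$ are bijections, so $c \mapsto c(\cdot,0)$ is a bijection from tilings to
$\prod_p Y_p$. Translation by $(-N/2,N/2)$ replaces $c(p,t)$ by $c(p,t+N)$, and
$c(\cdot,N) = \Phi_\theta(c(\cdot,0))$.
\end{proof}

\section{Folding onto one vertex}\label{sec:folding}

In this section we replace $\Lambda_\theta$ by a $2$-graph with one vertex, which runs all
$N$ phases of the circuit side by side. We then determine when the new $2$-graph is
aperiodic, and relate its embeddability to that of $\Lambda_\theta$.

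\begin{prop}\label{prp:fold}
Let $\theta$ be a circuit. Let $\fold\Lambda_\theta$ be the set of families
$\lambda = (\lambda_t)_{t \in \Z/N}$ of paths in $\Lambda_\theta$ such that
$r(\lambda_t) = t$ for all $t$ and the $\lambda_t$ have a common degree $d(\lambda)$. With
the product
\[
(\lambda\mu)_t = \lambda_t\, \mu_{t + \delta(d(\lambda))},
\]
the set $\fold\Lambda_\theta$ is a one-vertex $2$-graph. It has
$q = (|Y_0|\,|Y_1|)^{N/2} \ge 2$ edges of each colour.
\end{prop}

\begin{proof}
The product is defined by~\eqref{eq:source}, and it is associative because $\delta$ is
additive. The only family of degree $0$ is the identity. Suppose that $d(\nu) = m+n$. Then
$\nu = \lambda\mu$ with $d(\lambda) = m$ if and only if $\lambda_t\mu_{t+\delta(m)}$ is the
factorisation of $\nu_t$ into paths of degrees $m$ and $n$ for every $t$. Since
$t \mapsto t + \delta(m)$ is a bijection, this determines $\lambda$ and $\mu$ uniquely. The
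edges of each colour are indexed by $\prod_{t \in \Z/N} Y_t$.
\end{proof}

\begin{rmk}
The $2$-graph $\fold\Lambda_\theta$ is a quotient in the sense of
\cite[Proposition~2.1]{KPSW}. The families $(\lambda_a)_{a \in \Z/N}$ of paths of a common
degree with $r(\lambda_a) = r(\lambda_0) + a$ form a $2$-graph under coordinatewise
operations. Rotating the index is an action of $\Z/N$ that is free and transitive on
vertices, and $\fold\Lambda_\theta$ is the quotient by the orbit relation. The skeleton and
factorisation rules of $\fold\Lambda_\theta$ can be computed from $\theta$.
\end{rmk}

To study aperiodicity we use the following standard lemma (compare \cite{DY}).

\begin{lem}\label{lem:period}
Let $\Lambda$ be a one-vertex $2$-graph with $q \ge 2$ edges of each colour. For $M \ge 1$,
we have $\sigma^{(M,0)} = \sigma^{(0,M)}$ on $\Lambda^\infty$ if and only if every tiling
of $\Lambda$ is invariant under translation by $(-M,M)$. The $2$-graph $\Lambda$ is
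aperiodic if and only if there is no such $M$.
\end{lem}

\begin{proof}
We claim that $\sigma^m = \sigma^n$ if and only if every tiling is invariant under $m - n$.
The restriction of a tiling to any translate of the quadrant is an infinite path, which
gives the forward implication. For the converse it suffices to extend an infinite path $x$
to a tiling. Fix $\lambda \in \Lambda^{(1,1)}$, and place $\lambda^j x$ on the quadrant
with corner $(-j,-j)$. These labellings are compatible and cover the plane. This proves the
claim, and with it the first assertion.

Since there is one vertex, $\Lambda$ fails to be aperiodic if and only if
$\sigma^m = \sigma^n$ for some $m \ne n$. Every point of $\Lambda^\infty$ has exactly
$|\Lambda^m| = q^{m_1 + m_2}$ preimages under $\sigma^m$. So $\sigma^m = \sigma^n$ forces
$m_1 + m_2 = n_1 + n_2$, and then $m - n = \pm(-M,M)$ for some $M \ge 1$.
\end{proof}

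\begin{prop}\label{prp:fold aperiodic}
Let $\theta$ be a circuit and let $j \ge 1$. Every tiling of $\fold\Lambda_\theta$ is
invariant under $(-jN/2, jN/2)$ if and only if $\Phi_\theta^j = \id$. In particular,
$\fold\Lambda_\theta$ is aperiodic if and only if $\Phi_\theta$ has infinite order.
\end{prop}

\begin{proof}
Let $z$ label the segments of the grid by edges of $\fold\Lambda_\theta$ of the correct
colours. For $t \in \Z/N$, let $z_t$ label each segment whose left or lower end is $n$ by
the component of its $z$-label with index $t + \delta(n)$. By the formula for the product,
$z$ is a tiling if and only if each $z_t$ is a tiling of $\Lambda_\theta$. So
$z \mapsto (z_t)_t$ identifies the tilings of $\fold\Lambda_\theta$ with the families of
tilings of $\Lambda_\theta$ in which the $t$-th member has the vertex $t$ at the origin.

The vector $l = (-jN/2,jN/2)$ has $\delta(l) \equiv 0 \pmod N$, so translation by $l$ acts
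on these families coordinatewise. Every tiling of $\Lambda_\theta$ is a translate of one
with $0$ at the origin, and translations commute. So the first assertion follows from
Proposition~\ref{prp:runs}. Invariance under $(-M,M)$ implies invariance under
$(-MN/2,MN/2)$, so the second follows from the first and Lemma~\ref{lem:period}.
\end{proof}

A \emph{rest state} for $\theta$ is a pair of letters $o_0 \in Y_0$ and $o_1 \in Y_1$ such
that $\theta_t(o_t,o_{t+1}) = (o_t,o_{t+1})$ for all $t$. The edges with these letters
generate a subgraph of $\Lambda_\theta$ that contains exactly one path $\omega(t,n)$ of
each range $t$ and degree $n$. We can then define
$\iota : \Lambda_\theta \to \fold\Lambda_\theta$ by
\[
\iota(\lambda)_t = \begin{cases}
    \lambda &\text{ if $t = r(\lambda)$}\\
    \omega(t, d(\lambda)) &\text{ otherwise.}
\end{cases}
\]
By~\eqref{eq:source}, $\iota$ is a functor. It preserves degree and is injective on each
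$t\Lambda_\theta^n$. It induces a functor
$\iota_* : \Pi(\Lambda_\theta) \to \pi_1(\fold\Lambda_\theta)$.

\begin{prop}\label{prp:fold embed}
Let $\theta$ be a circuit with a rest state, and let $\phi$ be a functor from
$\Lambda_\theta$ to a group $G$.
\begin{enumerate}
\item\label{it:collapse} If two distinct edges of $\Lambda_\theta$ have the same image in
    $\Pi(\Lambda_\theta)$, then two distinct edges of $\fold\Lambda_\theta$ have the same
    image in $\pi_1(\fold\Lambda_\theta)$.
\item\label{it:embed} If $\phi$ is injective on each $t\Lambda_\theta^n$, then
    $\fold\Lambda_\theta$ is embeddable.
\item\label{it:survive} If $\gamma \in \Pi(\Lambda_\theta)$ and $\phi(\gamma) \ne 1$, then
    $\iota_*(\gamma) \ne 1$.
\end{enumerate}
\end{prop}

\begin{proof}
For~(\ref{it:collapse}), edges with the same image have the same range and degree. So
$\iota$ carries them to distinct edges, and these have the same image in
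$\pi_1(\fold\Lambda_\theta)$.

For the other two statements we use a wreath product. Let $\Z^2$ act on $G^{\Z/N}$ by
$(n \cdot g)_t = g_{t + \delta(n)}$. Then
\[
\fold\phi(\lambda) = \big((\phi(\lambda_t))_t,\, d(\lambda)\big)
\]
defines a homomorphism $\fold\phi : \fold\Lambda_\theta \to G^{\Z/N} \rtimes \Z^2$. Under
the hypothesis of~(\ref{it:embed}) it is injective.

For~(\ref{it:survive}), consider those $\gamma \in \Pi(\Lambda_\theta)$ for which
$\fold\phi(\iota_*(\gamma))$ has the form $(g, d(\gamma))$ with
$g_{r(\gamma)} = \phi(\gamma)$. They include the images of all paths, and
by~\eqref{eq:source} they are closed under products and inverses. So every $\gamma$ has
this property.
\end{proof}

\section{Aperiodicity and classification by moves}\label{sec:moves}

In this section we run cellular automata on circuits, and prove the following result.

\begin{thm}\label{thm:simple}
Fix $k \ge 2$.
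\begin{enumerate}
\item\label{it:aperiodic} The set of aperiodic one-vertex $k$-graphs is not recursively
    enumerable. In particular, no algorithm decides whether the $C^*$-algebra of a
    one-vertex $k$-graph is simple.
\item\label{it:O2} Let $\SS$ be a set of finite higher-rank graphs, all of which have
    simple $C^*$-algebras. If $\SS$ contains every finite two-vertex $k$-graph $\Lambda$
    with $C^*(\Lambda) \cong \OO_2$, then $\SS$ is not recursively enumerable.
\end{enumerate}
\end{thm}

Let $S$ be a finite set with at least two elements. A map $F : S^\Z \to S^\Z$ is a
\emph{cellular automaton of radius $R$} if $F(x)_i$ is a fixed function of
$(x_{i-R}, \dots, x_{i+R})$. It is \emph{reversible} if it is bijective. In that case
$F^{-1}$ is also a cellular automaton \cite{Hedlund}, and a local rule for it can be found
by search. We rely on one result about these maps.

\begin{thm}[Kari and Ollinger \cite{KO}]\label{thm:KO}
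No algorithm decides, given a reversible cellular automaton $F : S^\Z \to S^\Z$, whether
$F^n = \id$ for some $n \ge 1$.
\end{thm}

For each $n$, the equation $F^n = \id$ can be checked from the local rule. So the
reversible automata of finite order are recursively enumerable, and it follows that those
of infinite order are not.

The next lemma is a form of the block representation of \cite{Kari, ANW}. We include the
proof because we need exactly two gates.

\begin{lem}\label{lem:gates}
From a reversible cellular automaton $F$ one can compute a circuit $\theta$ with $N = 2$
and $|Y_0| = |Y_1| \ge 2$ such that $\Phi_\theta$ is conjugate to $F \times F^{-1}$.
\end{lem}

\begin{proof}
Let $R \ge 1$ be a radius for both $F$ and $F^{-1}$. Identify $S^\Z \times S^\Z$ with
$(S \times S)^\Z$, and put $\widehat F = F \times \id$. For $I \subseteq \Z$, let $\chi_I$
be the map that exchanges $x_i$ and $y_i$ in $(x,y)$ for each $i \in I$, and put
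\[
\tau_I = \widehat F^{-1} \circ \chi_I \circ \widehat F .
\]
The $\tau_I$ are involutions, and $\tau_I\tau_J = \tau_{I \cup J}$ when $I$ and $J$ are
disjoint. We have $\tau_\Z(x,y) = (F^{-1}(y), F(x))$, and so
$\chi_\Z \circ \tau_\Z = F \times F^{-1}$.

The map $\tau_{\{i\}}$ changes only coordinates in $[i-R,i+R]$, and their new values depend
only on the coordinates in $[i-3R,i+3R]$. Put $\ell = 6R$ and $Y = (S \times S)^\ell$.
Cutting $\Z$ into the blocks $[p\ell, (p+1)\ell)$ identifies $(S \times S)^\Z$ with $Y^\Z$.
The intervals $J_p = [p\ell + 3R, (p+1)\ell + 3R)$ also partition $\Z$, and for $i \in J_p$
the interval $[i-3R,i+3R]$ lies in the union of blocks $p$ and $p+1$. So there is an
involution $g$ of $Y \times Y$ such that $\tau_{J_p}$ applies $g$ to blocks $p$ and $p+1$
and fixes all the other blocks. By translation invariance $g$ does not depend on $p$, and
it can be computed from the local rules.

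Let $I_0$ be the union of the $J_p$ with $p$ even, and $I_1$ the union of those with $p$
odd. Since $\widehat F^{-1}$ is continuous, $\tau_{I_0}$ is the pointwise limit of the
finite products of the $\tau_{J_p}$ with $p$ even. So it applies $g$ to every pair of
blocks $(p,p+1)$ with $p$ even. Likewise $\tau_{I_1}$ applies $g$ to every pair with $p$
odd. Let $\chi$ be the permutation of $Y$ that exchanges the two entries at each of its
$\ell$ sites. Define
\[
Y_0 = Y_1 = Y, \qquad \theta_0 = g, \qquad \theta_1 = (\chi \times \chi) \circ g .
\]
Then $\Phi_\theta = \chi_\Z \circ \tau_{I_1} \circ \tau_{I_0} = \chi_\Z \circ \tau_\Z
= F \times F^{-1}$.
\end{proof}

To compare all of our examples with a single $C^*$-algebra, we remove their $K$-theory.

\begin{lem}\label{lem:kill K}
Let $\Lambda$ be a one-vertex $2$-graph with $q \ge 3$ edges of each colour. One can
compute from $\Lambda$ a finite two-vertex $2$-graph $\Lambda'$ such that
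$C^*(\Lambda') \cong \OO_2$ if $\Lambda$ is aperiodic, and $C^*(\Lambda')$ is not simple
otherwise.
\end{lem}

\begin{proof}
Let $E$ be the $1$-graph with adjacency matrix
\[
A = \begin{pmatrix} q-1 & q-2 \\ 1 & 1 \end{pmatrix}.
\]
Let $\Lambda'$ consist of the pairs $(\lambda,\mu) \in \Lambda \times E$ such that $\mu$
has length $d(\lambda)_1 + d(\lambda)_2$. With coordinatewise composition and
$d(\lambda,\mu) = d(\lambda)$, this is a $2$-graph with two vertices. Both of its adjacency
matrices are $qA$. All entries of $qA$ are at least $2$, so (C1)--(C3) apply.

The infinite paths of $\Lambda'$ are the pairs $(x,y) \in \Lambda^\infty \times E^\infty$,
and $\sigma^m(x,y) = (\sigma^m(x), \sigma^{m_1+m_2}(y))$. If $\Lambda$ is not aperiodic,
then Lemma~\ref{lem:period} gives $M \ge 1$ with $\sigma^{(M,0)} = \sigma^{(0,M)}$ on
$\Lambda^\infty$. The same identity then holds for $\Lambda'$, so $C^*(\Lambda')$ is not
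simple by (C1).

If $\Lambda$ is aperiodic, then looking at the first coordinate shows that $\Lambda'$ is
aperiodic. By (C1) and (C2), $C^*(\Lambda')$ is a unital Kirchberg algebra satisfying the
UCT. The matrix $A$ has trace $q$ and determinant $1$, so
$\det(1 - qA) = 1 - q^2 + q^2 = 1$. By (C3) the $K$-theory of $C^*(\Lambda')$ vanishes, and
the Kirchberg--Phillips theorem \cite{Phillips} gives $C^*(\Lambda') \cong \OO_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Given a reversible cellular automaton $F$, let $\theta$ be the circuit of
Lemma~\ref{lem:gates} and put $\Lambda_F = \fold\Lambda_\theta$. This one-vertex $2$-graph
can be computed from $F$, and it has $q \ge 4$ edges of each colour. By
Proposition~\ref{prp:fold aperiodic}, it is aperiodic if and only if $F$ has infinite
order.

Let $B$ be the $1$-graph with one vertex and two edges, so that $C^*(B) = \OO_2$. Write
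$B^{\times(k-2)}$ for the product of $k-2$ copies of $B$, which is to be omitted if
$k = 2$. Tensoring with $\OO_2$ preserves both simplicity and its failure, and
$\OO_2 \otimes \OO_2 \cong \OO_2$. So by (C1) the one-vertex $k$-graph
$\Lambda_F \times B^{\times(k-2)}$ is aperiodic if and only if $F$ has infinite order. By
Lemma~\ref{lem:kill K}, the two-vertex $k$-graph $\Lambda_F' \times B^{\times(k-2)}$
belongs to $\SS$ if and only if $F$ has infinite order. An enumeration of either set in the
theorem would therefore give an enumeration of the reversible automata of infinite order.
This contradicts Theorem~\ref{thm:KO}.
\end{proof}

We now come to the classification by moves. Suppose that we have a finite list of moves,
each of which has hypotheses that can be checked by an algorithm and turns a finite graph
into another that can be computed. Then the pairs of graphs related by one move form a
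recursively enumerable set. We may include the pairs of isomorphic graphs in this set, and
we allow moves that change the rank.

\begin{cor}\label{cor:moves}
Fix $k \ge 2$.
\begin{enumerate}
\item No algorithm decides whether the $C^*$-algebra of a finite $k$-graph is isomorphic to
    $\OO_2$, and none decides whether it is Morita equivalent to $\OO_2$.
\item Let $\MM$ be a recursively enumerable set of pairs $(\Lambda,\Gamma)$ of finite
    higher-rank graphs such that $C^*(\Lambda)$ and $C^*(\Gamma)$ are Morita equivalent for
    every $(\Lambda,\Gamma) \in \MM$. Then the finite two-vertex $k$-graphs whose
    $C^*$-algebra is isomorphic to $\OO_2$ fall into infinitely many classes of the
    equivalence relation generated by $\MM$.
\end{enumerate}
\end{cor}

\begin{proof}
Morita equivalence preserves simplicity, so the first statement follows from
Theorem~\ref{thm:simple}(\ref{it:O2}). For the second, suppose that these $k$-graphs meet
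only finitely many classes, and let $\SS$ be the union of those classes. Starting from one
representative of each and listing all finite chains of pairs from $\MM$, we can enumerate
$\SS$. The $C^*$-algebra of each member of $\SS$ is Morita equivalent to $\OO_2$, and hence
is simple. This contradicts Theorem~\ref{thm:simple}(\ref{it:O2}).
\end{proof}

The same examples show that the search for a period in \cite{DY} cannot be bounded.

\begin{cor}
There is no computable function $b : \N \to \N$ with the following property: every
one-vertex $2$-graph that has $q \ge 2$ edges of each colour and is not aperiodic satisfies
$\sigma^{(M,0)} = \sigma^{(0,M)}$ for some $1 \le M \le b(q)$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:period} and Proposition~\ref{prp:fold aperiodic} with $N = 2$, the
$2$-graph $\Lambda_F$ satisfies $\sigma^{(M,0)} = \sigma^{(0,M)}$ if and only if
$F^M = \id$. Given $b$, we could decide whether $F$ has finite order by testing finitely
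many powers.
\end{proof}

\section{Embeddings in the fundamental group}\label{sec:embed}

In this section we design a gate that imposes prescribed relations on the fundamental group
and avoids the collapse seen in Example~\ref{ex:flip}. Together with
Section~\ref{sec:folding}, this gives the following result.

\begin{thm}\label{thm:embed}
Fix $k \ge 2$.
\begin{enumerate}
\item\label{it:undecidable} No algorithm decides whether a one-vertex $k$-graph is
    embeddable.
\item\label{it:universal} Every finitely presented group is isomorphic to a subgroup of
    $\pi_1(\Lambda)$ for some embeddable one-vertex $k$-graph $\Lambda$.
\end{enumerate}
\end{thm}

We record the relations that we want in a graph whose edges are labelled by involutions.

\begin{dfn}
A \emph{pattern} is a finite set $U$ together with maps $u \mapsto u \cdot a$ from $U$ to
$U$, for $a \in \{1, \dots, T\}$, such that $(u \cdot a) \cdot a = u$. We require that some
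$o \in U$ is fixed by every $a$, and that for each $a$ there is an element $p_a \in U$ that
is moved by $a$ and by no other index. The \emph{group of the pattern} is
\[
G_U = \big\langle\, g_a\ (1 \le a \le T),\ h_u\ (u \in U) \ \big|\ g_a^2 = 1,\
    h_{u \cdot a} = h_u g_a \text{ whenever } u \cdot a \ne u \,\big\rangle .
\]
We call $U$ \emph{faithful} if the elements $h_u$ of $G_U$ are pairwise distinct.
\end{dfn}

\begin{ntn}\label{ntn:gate}
Let $U$ be a pattern. Let $Z = (\Z/2)^T$, with basis $\ep_1, \dots, \ep_T$. For $u \in U$,
let $\zeta(u) \in Z$ be the sum of the $\ep_a$ such that $u \cdot a \ne u$. So
$\zeta(o) = 0$ and $\zeta(p_a) = \ep_a$. We add an index $0$, with the conventions that
$u \cdot 0 = u$, that $g_0 = 1$, and that $x_0 = 0$ for $x \in Z$. Then
\begin{equation}\label{eq:h}
h_{u \cdot a} = h_u\, g_a^{\zeta(u)_a} \qquad\text{for all } u \in U \text{ and }
0 \le a \le T.
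\end{equation}
Put $V = \{0, \dots, T\} \times Z$, and define $\gamma : U \times V \to U \times V$ by
\[
\gamma\big(u, (a,x)\big) = \big(u \cdot a,\ (a, x + \zeta(u))\big).
\]
From the right-hand side we can recover $a$, then $u$, and then $x$, so $\gamma$ is a
permutation. Let $\theta$ be the circuit with $N = 4$, $Y_0 = U$ and $Y_1 = V$, and with
gates
\[
\theta_0 = \gamma, \qquad \theta_1 = \id, \qquad \theta_2 = \gamma^{-1}, \qquad
\theta_3 = \id .
\]
We write $\Lambda_U$ for $\Lambda_\theta$. Since $\gamma(o,v) = (o,v)$ for every $v \in V$,
this circuit has a rest state.
\end{ntn}

The proof of the theorem rests on two lemmas. The first shows that the squares of
$\Lambda_U$ force the relations of $G_U$. The second shows that they force nothing harmful.

\begin{lem}\label{lem:forced}
Let $U$ be a pattern, and let $\pi$ be the isotropy group of $\Pi(\Lambda_U)$ at the vertex
$1$. There is a homomorphism $\psi : G_U \to \pi$ such that
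$\psi(h_u) = [f^0_o]^{-1}[f^0_u]$ for all $u \in U$.
\end{lem}

\begin{proof}
Write $\alpha_u = [f^0_u]$ and $\alpha'_u = [e^0_u]$ for $u \in U$, and write
$\beta_v = [e^1_v]$ and $\beta'_v = [f^3_v]$ for $v \in V$. The rules~\eqref{eq:rules} for
$t = 0$ say that
\[
\alpha'_u\, \beta'_{(a,x)} = \alpha_{u \cdot a}\, \beta_{(a, x + \zeta(u))} .
\]
Taking $u = o$ gives $\beta'_v = \kappa\beta_v$ for all $v$, where
$\kappa = (\alpha'_o)^{-1}\alpha_o$. Hence
\begin{equation}\label{eq:kappa}
\alpha'_u \kappa = \alpha_{u \cdot a}\, \beta_{(a, x + \zeta(u))}\, \beta_{(a,x)}^{-1}
\end{equation}
for all $u$, $a$ and $x$. In particular, taking $u = p_b$ shows that the element
$\beta_{(a,x+\ep_b)}\beta_{(a,x)}^{-1}$ of $\pi$ does not depend on $x$. The $\ep_b$
generate $Z$, so by telescoping,
\[
\rho_a(y) := \beta_{(a,x+y)}\, \beta_{(a,x)}^{-1}
\]
does not depend on $x$ for any $y \in Z$, and $\rho_a : Z \to \pi$ is a homomorphism.
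Comparing~\eqref{eq:kappa} for the indices $a$ and $0$ gives
\begin{equation}\label{eq:rho}
\alpha_{u \cdot a}\, \rho_a(\zeta(u)) = \alpha_u\, \rho_0(\zeta(u)).
\end{equation}

Fix $a \ge 1$. If $b \ge 1$ and $b \ne a$, then $p_b \cdot a = p_b$, and~\eqref{eq:rho}
gives $\rho_a(\ep_b) = \rho_0(\ep_b)$. Now suppose that $u \cdot a \ne u$. Then
$\zeta(u) = \ep_a + y$, where $y$ is a sum of basis vectors other than $\ep_a$, and so
$\rho_a(y) = \rho_0(y)$. By~\eqref{eq:rho},
\[
\alpha_{u \cdot a}
    = \alpha_u\, \rho_0(\ep_a)\, \rho_0(y)\, \rho_a(y)^{-1} \rho_a(\ep_a)^{-1}
    = \alpha_u\, \widehat g_a,
\qquad\text{where } \widehat g_a = \rho_0(\ep_a)\, \rho_a(\ep_a)^{-1}.
\]
The element $\widehat g_a$ does not depend on $u$. Applying the last identity to $p_a$ and
then to $p_a \cdot a$ shows that $\widehat g_a^{\,2} = 1$. So the elements $\widehat g_a$
and $\alpha_o^{-1}\alpha_u$ satisfy the defining relations of $G_U$.
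\end{proof}

\begin{lem}\label{lem:model}
Let $U$ be a pattern, and let $G$ be the free product of $G_U \times Z$ with the free group
on generators $b_0, \dots, b_T$. There is a functor $\phi : \Lambda_U \to G$ such that
$\phi(f^0_u) = (h_u, 0)$ for all $u \in U$. If $U$ is faithful, then $\phi$ is injective on
each $t\Lambda_U^n$.
\end{lem}

\begin{proof}
For $u \in U$ and $v = (a,x) \in V$, define elements of $G$ by
\[
\eta(u) = (h_u, 0), \qquad \eta'(u) = (h_u, \zeta(u)), \qquad
\xi(v) = (g_a^{x_a}, x)\, b_a .
\]
By~\eqref{eq:h} and the relation $g_a^2 = 1$, we have
$h_{u \cdot a}\, g_a^{x_a + \zeta(u)_a} = h_u\, g_a^{x_a}$. Therefore
\begin{equation}\label{eq:model}
\eta'(u)\, \xi(v) = \eta(u')\, \xi(v') \qquad\text{whenever } (u',v') = \gamma(u,v).
\end{equation}
Define $\phi$ on edges by
\[
\phi(f^0_u) = \phi(e^2_u) = \eta(u), \qquad \phi(e^0_u) = \phi(f^2_u) = \eta'(u), \qquad
\phi(e^t_v) = \phi(f^t_v) = \xi(v) \ \text{ for } t = 1, 3.
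\]
The rules~\eqref{eq:rules} for $t = 1$ and $t = 3$ are $e^1_v f^0_u = f^1_v e^2_u$ and
$e^3_v f^2_u = f^3_v e^0_u$, and $\phi$ respects both. It respects the rules for $t = 0$
by~\eqref{eq:model}, and those for $t = 2$ by~\eqref{eq:model} read from right to left. So
$\phi$ extends to a functor.

Suppose that $U$ is faithful, and fix $t$ and $n$. Write $\lambda \in t\Lambda_U^n$ as a
product of blue edges followed by red edges. The colours and superscripts of these edges
depend only on $t$ and $n$, and their letters lie alternately in $U$ and $V$. We must
recover the letters from $\phi(\lambda)$. We have
\[
\phi(\lambda) = c_0\, b_{a_1}\, c_1\, b_{a_2} \cdots b_{a_j}\, c_j,
\]
where $c_i \in G_U \times Z$ and $(a_1,x^1), \dots, (a_j,x^j)$ are the letters of $\lambda$
that lie in $V$. No inverse of any $b_a$ occurs. So by the normal form theorem for free
products, $\phi(\lambda)$ determines all of the $a_i$ and all of the $c_i$, including those
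$c_i$ that are trivial.

Consider a letter $u \in U$ that is followed by a letter $v = (a,x) \in V$. We know $a$ and
the corresponding $c_i$, so we know the value of $\phi$ on this pair of edges. If the value
has the form $\eta(u)\xi(v)$, then $c_i = (h_u g_a^{x_a}, x)$. This determines $x$, then
$h_u$, and then $u$ because $U$ is faithful. If it has the form $\eta'(u)\xi(v)$, then
by~\eqref{eq:model} the same argument determines $\gamma(u,v)$, and hence $(u,v)$. At most
two letters remain. If $\lambda$ begins with a letter $(a,x) \in V$, then $x$ is the second
coordinate of $c_0$. If $\lambda$ ends with a letter $u \in U$, then $h_u$ is the first
coordinate of $c_j$, and this determines $u$.
\end{proof}

\begin{prop}\label{prp:pattern}
Let $U$ be a pattern. If $U$ is faithful, then $\fold\Lambda_U$ is embeddable. If it is
not, then two distinct edges of $\fold\Lambda_U$ have the same image in
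$\pi_1(\fold\Lambda_U)$. In either case, the subgroup of $G_U$ generated by the $g_a$ is
isomorphic to a subgroup of $\pi_1(\fold\Lambda_U)$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:model} and
Proposition~\ref{prp:fold embed}(\ref{it:embed}). If $h_u = h_{u'}$ with $u \ne u'$, then
$[f^0_u] = [f^0_{u'}]$ by Lemma~\ref{lem:forced}. So the second assertion follows from
Proposition~\ref{prp:fold embed}(\ref{it:collapse}).

We have $\phi(\psi(h_u)) = (h_o^{-1}h_u, 0)$ and $g_a = h_{p_a}^{-1}h_{p_a \cdot a}$, and
hence $\phi(\psi(g_a)) = (g_a,0)$. So $\phi \circ \psi$ is injective on the subgroup
generated by the $g_a$. By Proposition~\ref{prp:fold embed}(\ref{it:survive}), so is
$\iota_* \circ \psi$.
\end{proof}

It remains to produce patterns from groups. If $H$ is generated by involutions
$g_1, \dots, g_T$, we call a word in these generators \emph{simple} if none of its nonempty
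subwords of consecutive letters represents $1$ in $H$. Equivalently, its prefixes represent
distinct elements.

\begin{lem}\label{lem:involutions}
Every finitely presented group is a subgroup of a group
\[
H = \langle\, g_1, \dots, g_T \mid g_1^2, \dots, g_T^2,\ w_1, \dots, w_l \,\rangle
\]
in which each $g_a$ is nontrivial, each $w_j$ is a word in $g_1, \dots, g_T$ of length at
least $3$, and every proper subword of each $w_j$ is simple.
\end{lem}

\begin{proof}
Let $H_0$ be finitely presented, with generators $x_1, \dots, x_m$. The free product of
$H_0$ with an infinite cyclic group $\langle y_0 \rangle$ is generated by $y_0$ and the
elements $y_i = x_iy_0$, and all of these have infinite order. For each $i \ge 0$ in turn,
amalgamate with a new infinite dihedral group by identifying $y_i$ with the product of its
two generating involutions. The resulting group $H$ is finitely presented, contains $H_0$
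\cite[Chapter~IV]{LS}, and is generated by finitely many involutions. List these without
repetition as $g_1, \dots, g_T$, and choose finitely many nonempty positive words which,
together with the $g_a^2$, are defining relators.

If one of these words is $w'w''w'''$, where $w''$ is a proper nonempty subword representing
$1$, replace it by the two shorter words $w''$ and $w'w'''$. This does not change the
group, and the process terminates. At the end, a word of length at most $2$ must be some
$g_a^2$, and we discard it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
A monoid $\Lambda$ embeds in a group if and only if $\Lambda \times \N^{k-2}$ does, and for
a one-vertex $2$-graph $\Lambda$ the group $\pi_1(\Lambda)$ is a retract of
$\pi_1(\Lambda \times \N^{k-2})$. So we may assume that $k = 2$.

Let $H$ be as in Lemma~\ref{lem:involutions}, and let $w$ be a word in its generators with
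no two consecutive letters equal. Form an undirected graph with edges labelled by
$\{1, \dots, T\}$, which is the disjoint union of
\begin{itemize}
\item an isolated vertex $o$;
\item for each $a$, a single edge labelled $a$, one of whose ends we call $p_a$;
\item for each $j$, a cycle whose labels spell $w_j$; and
\item a path whose labels spell $w$.
\end{itemize}
Consecutive letters of $w_j$ are different. So are its first and last letters, since
otherwise the letters between them would form a proper nonempty subword representing $1$.
Hence no vertex meets two edges with the same label. Let $U_w$ be the vertex set. Define
$u \cdot a$ to be the other end of the edge labelled $a$ at $u$ if there is one, and to be
$u$ otherwise. Then $U_w$ is a pattern.

In each component $C$, choose the vertex $u_C$ from which the labels are read. The
relations of $G_{U_w}$ let us eliminate every other $h_u$, by writing it as $h_{u_C}$
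followed by a prefix of the word spelled by $C$. The last edge of each cycle leaves the
relation $w_j = 1$. So $G_{U_w}$ is the free product of $H$ with the free group on the
$h_{u_C}$. In particular, the $h_u$ from different components are distinct. Within the
single edges and the cycles they are distinct by Lemma~\ref{lem:involutions}. So $U_w$ is
faithful if and only if $w$ is simple. By Proposition~\ref{prp:pattern}, the one-vertex
$2$-graph $\fold\Lambda_{U_w}$ is embeddable if and only if $w$ is simple, and its
fundamental group contains $H$. Taking $w$ to be empty proves~(\ref{it:universal}).

For~(\ref{it:undecidable}), fix $H$ so that it contains a finitely presented group with
unsolvable word problem, which exists by the Novikov--Boone theorem \cite[Chapter~IV]{LS}.
Then $H$ has unsolvable word problem. With its presentation fixed, $\fold\Lambda_{U_w}$ can
be computed from $w$. A word with two equal consecutive letters is not simple, so an
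algorithm for embeddability would decide whether any given word is simple. We could then
solve the word problem in $H$ as follows. The empty word represents $1$, and a nonempty
simple word does not. If $w$ is not simple, find a shortest subword that is not simple. By
minimality this subword represents $1$, so we delete it and repeat with the shorter word.
This is a contradiction.
\end{proof}

We close with a consequence for the Yang--Baxter equation, whose connection with one-vertex
$k$-graphs was studied by Yang \cite{Yang}. An \emph{involutive solution} on a finite set
$W$ is an involution $\varrho$ of $W \times W$ such that
$\varrho_1\varrho_2\varrho_1 = \varrho_2\varrho_1\varrho_2$ on $W^3$, where $\varrho_i$
acts in positions $i$ and $i+1$. Its \emph{structure group} is generated by $W$ subject to
$xy = x'y'$ whenever $\varrho(x,y) = (x',y')$. The solution is \emph{injective} if $W$ maps
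injectively into this group. Finite involutive solutions that are nondegenerate are
injective and have virtually abelian structure groups \cite{ESS}. Neither conclusion holds
for involutive solutions in general.

\begin{cor}
No algorithm decides whether a finite involutive solution is injective. Every finitely
presented group is a subgroup of the structure group of a finite injective involutive
solution.
\end{cor}

\begin{proof}
Let $W$ be the set of edges of a one-vertex $2$-graph $\Lambda$. Let $\varrho$ exchange
$(e,f)$ with $(f',e')$ for each factorisation rule $ef = f'e'$, and let it fix all pairs of
edges of the same colour. Both $\varrho_1\varrho_2\varrho_1$ and
$\varrho_2\varrho_1\varrho_2$ preserve the product of a triple in $\Lambda$ and reverse its
sequence of colours. By the factorisation property they are equal. So $\varrho$ is an
involutive solution, and its structure group is $\pi_1(\Lambda)$. When
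$\Lambda = \fold\Lambda_{U_w}$, Proposition~\ref{prp:pattern} shows that $\varrho$ is
injective if and only if $U_w$ is faithful. Both assertions now follow from the proof of
Theorem~\ref{thm:embed}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANW} P. Arrighi, V. Nesme and R. Werner, \emph{Unitarity plus causality implies
localizability}, J. Comput. System Sci. \textbf{77} (2011), 372--378.

\bibitem{BKPS} N. Brownlowe, A. Kumjian, D. Pask and A. Sims, \emph{Embeddability of
higher-rank graphs in groupoids, and the structure of their $C^*$-algebras}, preprint,
2024.

\bibitem{DY} K. R. Davidson and D. Yang, \emph{Periodicity in rank 2 graph algebras},
Canad. J. Math. \textbf{61} (2009), 1239--1261.

\bibitem{EFGGGP} C. Eckhardt, K. Fieldhouse, D. Gent, E. Gillaspy, I. Gonzales and D. Pask,
\emph{Moves on $k$-graphs preserving Morita equivalence}, Canad. J. Math. \textbf{74}
(2022), 655--685.

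\bibitem{ERRS} S. Eilers, G. Restorff, E. Ruiz and A. P. W. S{\o}rensen, \emph{The complete
classification of unital graph $C^*$-algebras: geometric and strong}, Duke Math. J.
\textbf{170} (2021), 2421--2517.

\bibitem{ESS} P. Etingof, T. Schedler and A. Soloviev, \emph{Set-theoretical solutions to
the quantum Yang--Baxter equation}, Duke Math. J. \textbf{100} (1999), 169--209.

\bibitem{Evans} D. G. Evans, \emph{On the $K$-theory of higher rank graph $C^*$-algebras},
New York J. Math. \textbf{14} (2008), 1--31.

\bibitem{TEvans} T. Evans, \emph{Embeddability and the word problem}, J. London Math. Soc.
\textbf{28} (1953), 76--80.

\bibitem{HRSW} R. Hazlewood, I. Raeburn, A. Sims and S. B. G. Webster, \emph{Remarks on
some fundamental results about higher-rank graphs and their $C^*$-algebras}, Proc. Edinb.
Math. Soc. \textbf{56} (2013), 575--597.

\bibitem{Hedlund} G. A. Hedlund, \emph{Endomorphisms and automorphisms of the shift
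dynamical system}, Math. Systems Theory \textbf{3} (1969), 320--375.

\bibitem{KKQS} S. Kaliszewski, A. Kumjian, J. Quigg and A. Sims, \emph{Topological
realizations and fundamental groups of higher-rank graphs}, Proc. Edinb. Math. Soc.
\textbf{59} (2016), 143--168.

\bibitem{Kari} J. Kari, \emph{Representation of reversible cellular automata with block
permutations}, Math. Systems Theory \textbf{29} (1996), 47--61.

\bibitem{KO} J. Kari and N. Ollinger, \emph{Periodicity and immortality in reversible
computing}, Mathematical Foundations of Computer Science 2008, Lecture Notes in Comput.
Sci. \textbf{5162}, Springer, 2008, 419--430.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J.
Math. \textbf{6} (2000), 1--20.

\bibitem{KPSW} A. Kumjian, D. Pask, A. Sims and M. F. Whittaker, \emph{Topological spaces
associated to higher-rank graphs}, J. Combin. Theory Ser. A \textbf{143} (2016), 19--41.

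\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer,
1977.

\bibitem{Nasu} M. Nasu, \emph{Textile systems for endomorphisms and automorphisms of the
shift}, Mem. Amer. Math. Soc. \textbf{114} (1995), no.~546.

\bibitem{PQR} D. Pask, J. Quigg and I. Raeburn, \emph{Fundamental groupoids of $k$-graphs},
New York J. Math. \textbf{10} (2004), 195--207.

\bibitem{Phillips} N. C. Phillips, \emph{A classification theorem for nuclear purely
infinite simple $C^*$-algebras}, Doc. Math. \textbf{5} (2000), 49--114.

\bibitem{RS} D. I. Robertson and A. Sims, \emph{Simplicity of $C^*$-algebras associated to
higher-rank graphs}, Bull. Lond. Math. Soc. \textbf{39} (2007), 337--344.

\bibitem{Sims} A. Sims, \emph{Gauge-invariant ideals in the $C^*$-algebras of finitely
aligned higher-rank graphs}, Canad. J. Math. \textbf{58} (2006), 1268--1290.

\bibitem{Yang} D. Yang, \emph{The interplay between $k$-graphs and the Yang--Baxter
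equation}, J. Algebra \textbf{451} (2016), 494--525.

\end{thebibliography}

\end{document}
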